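\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{remark}{Remark}[section]

\newcommand{\bu}{\mathbf{u}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\kp}{\kappa_\parallel}
\newcommand{\kb}{\kappa_\bot}
\newcommand{\nk}{\nabla_\kappa}

\title{A short proof of the hydrodynamic limit\\ for swarming by curvature control}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Degond, Diez and Frouvelle have identified the hydrodynamic limit of a kinetic model of agents that align by steering, in every dimension $n\ge3$. We give a short, self-contained proof of their theorem, including the formulas for the coefficients and the unique solvability of the system on which these formulas rest. The generalized collision invariant is obtained by duality from one inequality on test functions. One reflection reduces it to two scalar functions, whose equations follow from the conservation of the angular momentum of a spherical pendulum. The proof also shows that these two functions are smooth and that the denominator of the convection coefficient is not zero.
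\end{abstract}

\noindent
{\bf Key words:} collective motion, self-organized hydrodynamics, generalized collision invariant, hypocoercivity, spherical pendulum

\medskip\noindent
{\bf AMS Subject classification:} 35Q84, 35Q92, 35H10, 82C40, 92D50

\section{Introduction}

A fish in a school changes its heading gradually, by bending its path. Curvature-control models add this feature to the alignment model of Vicsek et al.\ \cite{Vicsek}. They originate in the analysis of fish trajectories \cite{Gautrais}, and were formulated for interacting agents in dimension two in \cite{DM11}, in dimension three in \cite{Cavagna}, and in any dimension in \cite{DDF}.

At large scales, the Vicsek model is described by the self-organized hydrodynamic (SOH) system of Degond and Motsch \cite{DM08}. Since alignment does not conserve momentum, they obtained the equation for the mean direction from a substitute for a conservation law, called a generalized collision invariant (GCI). Curvature control leads to the same system with other coefficients. This was found in \cite{DM11} for $n=2$. For $n\ge3$, it is the main theorem of Degond, Diez and Frouvelle \cite[Theorem 4.5]{DDF}.

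Their proof is, to our knowledge, the only one available. It constructs the GCI in a kinetic Sobolev space, by means of a density theorem, a Poincar\'e inequality and an existence theorem, which are adapted from \cite{AAMN} and stated without proof. The variational problem is then transferred to spaces of invariant distributions, and from there to weighted spaces in three variables. The reduced unknowns and their equations are computed with hyperspherical coordinates and the calculus of the Sasaki metric.

Here we prove the same theorem, using no result of \cite{DDF} or \cite{AAMN}. Besides elementary analysis and mechanics, we need three classical facts: H\"ormander's local regularity theorem, the Gaussian Poincar\'e inequality, and the solution of Poisson's equation on the sphere with Bochner's identity. As in \cite{DDF}, the convergence of the kinetic solutions is a hypothesis, and the theorem identifies the limit.

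Several ideas come from earlier work. The GCI method is that of \cite{DM08}. Symmetry is used to determine GCI in \cite{Frouvelle,ABCD,DDF}, and the equivariance of the GCI, the reduced variables and the reduced system below are due to \cite{DDF}. The combination of hypoellipticity and cutoffs in Lemma~\ref{lem:energy} is the argument used by Helffer and Nier \cite{HN} to prove maximal accretivity. Lemma~\ref{lem:key} is a stationary form of $L^2$ hypocoercivity \cite{Herau,DMS}: test functions that are linear in the momentum appear there and in \cite{AAMN}, and direct resolvent bounds in flat space are proved in \cite{BFLS}. Hypocoercivity for Langevin dynamics on manifolds is established in \cite{GM,EL}. Thus we do not claim that the invertibility of the Langevin generator is new. The contribution is a short and complete route to the theorem, based on

\smallskip\noindent
- one energy identity, which yields the equilibria, the uniqueness of the GCI and the non-degeneracy of the velocity equation,

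\smallskip\noindent
- a construction of the GCI by duality in $L^2$, with no kinetic Sobolev space, no negative-order space and no approximation scheme,

\smallskip\noindent
- a pointwise reduction of the GCI by a reflection and a conservation law, which replaces the Haar averages and Appendices B and C of \cite{DDF}.

\smallskip
Section~\ref{sec:kin} recalls the model and proves the energy identity. Section~\ref{sec:hydro} states the theorem and derives the continuity equation. The GCI is constructed in Section~\ref{sec:gci} and reduced in Section~\ref{sec:red}. Section~\ref{sec:u} finishes the proof, and Section~\ref{sec:conc} contains closing comments.

\section{The kinetic curvature-control (KCC) model}\label{sec:kin}

This section writes the model of \cite{DDF} in terms of the flow of a spherical pendulum, and proves a lemma that is used throughout. The dimension $n\ge3$, the relaxation rate $\nu>0$ and the noise intensity $D>0$ are fixed, and $\beta=\nu^2/D$.

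\subsection{Geometric preliminaries}

The velocity $v$ belongs to $B=\mathbb S^{n-1}$, and the pair $\alpha=(v,\kappa)$ of velocity and curvature belongs to
$$M=\{(v,\kappa)\in\R^n\times\R^n:\ |v|=1,\ v\cdot\kappa=0\}.$$
We equip $M$ with $d\alpha=d\kappa\,dv$, where $d\kappa$ is Lebesgue measure on the fiber $v^\bot$ and $dv$ is surface measure. The operators $\nk$, $\nk\cdot$ and $\Delta_\kappa$ are the Euclidean ones of the fiber, while $\nabla$, $\operatorname{div}$ and $\Delta$ are those of $B$. The orthogonal projection onto $v^\bot$ is $P_{v^\bot}$.

For $\bu\in B$, the Hamiltonian $\bH_\bu=\frac12|\kappa|^2-\nu\,\bu\cdot v$ generates the pendulum flow
\begin{equation}\label{eq:flow}
\dot v=\kappa,\qquad \dot\kappa=\nu P_{v^\bot}\bu-|\kappa|^2v .
\end{equation}
This flow preserves $\bH_\bu$ and the Liouville measure $d\alpha$. We write $X=\{\cdot,\bH_\bu\}$ for the derivative along it. The associated Gibbs probability density is
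$$\bM_\bu=Z^{-1}e^{-\nu\bH_\bu/D}=m(v)\,\gamma(\kappa),$$
where $Z$ is independent of $\bu$, $m$ is the probability density on $B$ proportional to $e^{\beta\bu\cdot v}$, and $\gamma$ is the centered Gaussian density on $v^\bot$ with covariance $(D/\nu)\,\mathrm{Id}$.

We denote by $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ the inner product and norm of $L^2=L^2(\bM_\bu\,d\alpha)$. For every $\bu$, this norm is equivalent to that of $L^2(\gamma\,d\alpha)$. Particle densities belong to $E=L^2(\gamma^{-1}d\alpha)=\bM_\bu L^2$, so that $\int f\psi\,d\alpha$ is continuous in $(f,\psi)\in E\times L^2$.

\subsection{Kinetic model}

The scaled KCC model is
\begin{equation}\label{eq:KCC}
(\partial_t+v\cdot\nabla_x)f^\varepsilon=\frac1\varepsilon\,\cQ_{\bu_{f^\varepsilon}}f^\varepsilon,
\qquad \bu_f=\frac{\int_M vf\,d\alpha}{|\int_M vf\,d\alpha|},
\end{equation}
where $f^\varepsilon=f^\varepsilon(x,\alpha,t)\ge0$ has nonzero flux and
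$$\cQ_\bu f=-Xf+\nu\,\nk\cdot(\kappa f)+D\Delta_\kappa f .$$
For fixed $\bu$, set
$$S=D\Delta_\kappa-\nu\kappa\cdot\nk=D\,\bM_\bu^{-1}\nk\cdot(\bM_\bu\nk\,\cdot\,),\qquad L=X+S,\qquad L^*=-X+S .$$
If $\varphi$ and $\psi$ are smooth and one of them has compact support, then
\begin{equation}\label{eq:green}
\langle X\varphi,\psi\rangle=-\langle\varphi,X\psi\rangle,\qquad
\langle S\varphi,\psi\rangle=-D\langle\nk\varphi,\nk\psi\rangle .
\end{equation}
Hence $L^*$ is the formal adjoint of $L$ in $L^2$. The formal adjoint of $L$ with respect to $d\alpha$ is $\cQ_\bu$, and $\cQ_\bu(\bM_\bu\psi)=\bM_\bu L^*\psi$. On non-smooth functions, these operators act in the sense of distributions.

\subsection{Classical results and an energy identity}

We use the following facts.
\begin{itemize}
\item[(F1)] (H\"ormander \cite[Theorem 1.1]{Hor}.) Suppose that the smooth real vector fields $V_0,\dots,V_n$ and their iterated brackets span every tangent space of a manifold. If $\psi$ is a distribution and $(V_0+\sum_{i\ge1}V_i^2)\psi$ is smooth, then $\psi$ is smooth.
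\item[(F2)] (Gaussian Poincar\'e inequality \cite[Section 4.1]{BGL}.) Under a Gaussian law with covariance $\sigma\,\mathrm{Id}$, the variance of a smooth compactly supported function is at most $\sigma$ times the mean square of its gradient.
\item[(F3)] (Poisson's equation and Bochner's identity \cite[Chapter 4]{GHL}.) If $F\in C^\infty(B)$ has zero integral, then $F=\Delta h$ for some $h\in C^\infty(B)$, and
$\int_B\big(|\nabla^2h|^2+(n-2)|\nabla h|^2\big)\,dv=\int_BF^2\,dv$.
\end{itemize}
We also fix a smooth $\chi:\R\to[0,1]$, equal to $1$ on $[-1,1]$ and to $0$ outside $[-2,2]$.

\begin{lemma}[Energy identity]\label{lem:energy}
Let $\psi\in L^2$ satisfy $L\psi=g$, with $g\in C^\infty(M)\cap L^2$.

\noindent(i) The function $\psi$ is smooth, and $D\|\nk\psi\|^2=-\langle g,\psi\rangle$.

\noindent(ii) If $g=0$, then $\psi$ is constant.

\noindent(iii) If $f\in E$ and $\cQ_\bu f\in E$, then $\int_M(\cQ_\bu f)\,\psi\,d\alpha=\int_Mfg\,d\alpha$.

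\noindent Items (i) and (ii) also hold with $L^*$ in place of $L$.
\end{lemma}

\begin{proof}
(i) Let $(e_i)$ be the canonical basis of $\R^n$, and let $V_i=\sqrt D\,(P_{v^\bot}e_i)\cdot\nk$ and $V_0=X-\nu\kappa\cdot\nk$. Then $L=V_0+\sum_{i\ge1}V_i^2$. The fields $V_1,\dots,V_n$ span the directions of the fiber. Since $[V_i,V_0]v=V_i\kappa=\sqrt D\,P_{v^\bot}e_i$, the brackets project onto a spanning set of $T_vB$. So $\psi$ is smooth by (F1).

The cutoffs $\chi_k=\chi(\bH_\bu/k)$, $k\ge1$, have compact support and satisfy $X\chi_k=0$. On their support, $|\kappa|^2\le4k+2\nu$. Hence $|\nk\chi_k|\le Ck^{-1/2}$, and $S\chi_k$ is uniformly bounded and tends to $0$ pointwise. Testing the equation with $\chi_k^2\psi$ and using \eqref{eq:green} gives
$$D\|\nk(\chi_k\psi)\|^2=D\|\psi\nk\chi_k\|^2-\langle g,\chi_k^2\psi\rangle .$$
Fatou's lemma gives $\nk\psi\in L^2$, and dominated convergence then gives the identity.

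(ii) By (i), $\psi$ depends only on $v$. Then $0=L\psi=\kappa\cdot\nabla\psi$ for all $\kappa\in v^\bot$, so $\nabla\psi=0$. The sign of $X$ has played no role so far, which proves the last assertion of the lemma.

(iii) We have $\int(\cQ_\bu f)\chi_k\psi\,d\alpha=\int fL(\chi_k\psi)\,d\alpha$. In $L^2$, $\chi_k\psi\to\psi$ and
$$L(\chi_k\psi)=\chi_kg+2D\,\nk\chi_k\cdot\nk\psi+\psi\,S\chi_k\longrightarrow g .$$
It remains to let $k\to\infty$.
\end{proof}

\section{The hydrodynamic model}\label{sec:hydro}

We now identify the equilibria, state the theorem and prove the part of it that does not need the GCI.

\subsection{Equilibria}

\begin{proposition}[Equilibria]\label{prop:equi}
A function $f\in E$ satisfies $\cQ_\bu f=0$ if and only if $f=\rho\bM_\bu$ for some $\rho\in\R$. Moreover, $\int_Mv\,\bM_\bu\,d\alpha=c_1\bu$, where
\begin{equation}\label{eq:c1}
c_1=\frac{\int_0^\pi\cos\theta\,e^{\beta\cos\theta}\sin^{n-2}\theta\,d\theta}{\int_0^\pi e^{\beta\cos\theta}\sin^{n-2}\theta\,d\theta}>0 .
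\end{equation}
\end{proposition}

\begin{proof}
The equation reads $L^*(f/\bM_\bu)=0$, so Lemma~\ref{lem:energy}(ii) applies. The flux is parallel to $\bu$ by symmetry, and setting $\cos\theta=\bu\cdot v$ gives the formula. Pairing $\theta$ with $\pi-\theta$ shows that $c_1>0$.
\end{proof}

\subsection{Hydrodynamic limit: main result}

The convection coefficient is defined through a system in the variables $(\theta,\kp,\kb)\in\cN$, where
$$\cN=(0,\pi)\times\R\times(0,\infty)\ \text{ if } n\ge4,\qquad \cN=(0,\pi)\times\R\times\R\ \text{ if }n=3 .$$
The use of a signed variable $\kb$ for $n=3$ follows \cite[Section 7.2.4]{DDF}. In that dimension, terms with a factor $n-3$ are absent. Set
\begin{align*}
\bM^\natural&=Z^{-1}\exp\Big(\beta\cos\theta-\frac{\nu}{2D}\big(\kp^2+\sin^2\theta\,\kb^2\big)\Big),\\
\cU_1\psi&=\kp\,\partial_\theta\psi+\big(\cos\theta\sin\theta\,\kb^2-\nu\sin\theta\big)\partial_{\kp}\psi-2\cot\theta\,\kp\kb\,\partial_{\kb}\psi,\\
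\cU_2\psi&=\frac{D}{\bM^\natural}\,\partial_{\kp}\big(\bM^\natural\partial_{\kp}\psi\big)
+\frac{D}{\sin^2\theta\,\bM^\natural\kb^{n-3}}\,\partial_{\kb}\big(\bM^\natural\kb^{n-3}\partial_{\kb}\psi\big),
\end{align*}
and $\cU=\cU_1+\cU_2$. The system is
\begin{equation}\label{eq:sys}
\cU\zeta_w-\kb\zeta_r=\sin\theta,\qquad
\cU\zeta_r-\frac{(n-3)D}{\sin^2\theta\,\kb^2}\,\zeta_r+\kb\zeta_w=0 .
\end{equation}
A pair $(\psi_w,\psi_r)$ is said to have \emph{finite energy} if $\psi_w^2+\psi_r^2$ and
\begin{equation}\label{eq:dens}
\sum_{j\in\{w,r\}}\Big(|\partial_{\kp}\psi_j|^2+\frac{|\partial_{\kb}\psi_j|^2}{\sin^2\theta}\Big)+\frac{(n-3)\,\psi_r^2}{\sin^2\theta\,\kb^2}
\end{equation}
are integrable on $\cN$ with the weight $\bM^\natural\sin^{2n-4}\theta\,\kb^{n-3}$.

\begin{theorem}[Hydrodynamic limit of the KCC model]\label{thm:main}~

\noindent(i) System \eqref{eq:sys} has exactly one distributional solution $(\zeta_w,\zeta_r)$ of finite energy on $\cN$. It is smooth on $\overline\cN$. In the quotient
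\begin{equation}\label{eq:c2}
c_2=\frac{\displaystyle\int_{(0,\pi)\times\R\times(0,\infty)}\cos\theta\,\bM^\natural\zeta_w\,\sin^{2n-3}\theta\,\kb^{n-3}\,d\theta\,d\kp\,d\kb}
{\displaystyle\int_{(0,\pi)\times\R\times(0,\infty)}\bM^\natural\zeta_w\,\sin^{2n-3}\theta\,\kb^{n-3}\,d\theta\,d\kp\,d\kb},
\end{equation}
both integrals converge absolutely and the denominator is negative.

\smallskip\noindent(ii) Let $f^\varepsilon$ and $f$ be $C^1$ maps from $\R^n\times[0,\infty)$ to $E$, with $f^\varepsilon\ge0$ solving \eqref{eq:KCC}. Suppose that, at each $(x,t)$, the function $f(x,\cdot,t)$ is not zero and
\begin{equation}\label{eq:conv}
f^\varepsilon\to f,\quad\partial_tf^\varepsilon\to\partial_tf,\quad\nabla_xf^\varepsilon\to\nabla_xf\quad\text{in $E$ as }\varepsilon\to0 .
\end{equation}
Then $f=\rho\bM_\bu$, where $\rho(x,t)>0$ and $\bu(x,t)\in\mathbb S^{n-1}$ are of class $C^1$ and solve the SOH system
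\begin{align}
&\partial_t\rho+\nabla_x\cdot(c_1\rho\bu)=0,\label{eq:rho}\\
&\rho\big(\partial_t\bu+c_2(\bu\cdot\nabla_x)\bu\big)+c_3P_{\bu^\bot}\nabla_x\rho=0,\label{eq:u}
\end{align}
with $c_1$ and $c_2$ given by \eqref{eq:c1} and \eqref{eq:c2}, and $c_3=D/\nu^2$.
\end{theorem}

\begin{remark}[Comparison with the original statement]~

\noindent(i) In \cite{DDF}, the convergence is taken to be as strong as the proof requires, and \eqref{eq:conv} makes this explicit. The absence of vacuum is implicit there, since $\bu_f$ has to be defined. Our proof is local in $(x,t)$, so without this assumption the conclusion holds on the open set where $f(x,\cdot,t)\ne0$.

\noindent(ii) In \cite{DDF}, the solution of \eqref{eq:sys} is selected by a variational problem. Its solutions have finite energy by definition, and compactly supported test functions show that they solve \eqref{eq:sys} in distributions. Our uniqueness class therefore contains them, and $c_2$ is the same number. The smoothness of the pair is left open in \cite{DDF}, and the non-vanishing of the denominator is not proved there.
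\end{remark}

\subsection{The continuity equation}

Let $T^\varepsilon=(\partial_t+v\cdot\nabla_x)f^\varepsilon$, $T=(\partial_t+v\cdot\nabla_x)f$ and $\bu^\varepsilon=\bu_{f^\varepsilon}$. At each $(x,t)$, we have $\cQ_{\bu^\varepsilon}f^\varepsilon=\varepsilon T^\varepsilon$, and $T^\varepsilon\to T$ in $E$.

\begin{proposition}[Local equilibrium and continuity equation]\label{prop:cont}
Under the hypotheses of Theorem~\ref{thm:main}(ii), $f=\rho\bM_\bu$, with $\rho>0$ and $\bu$ of class $C^1$. Moreover, $\bu^\varepsilon\to\bu$ pointwise and \eqref{eq:rho} holds.
\end{proposition}

\begin{proof}
Fix $(x,t)$ and let $\bu$ be a cluster point of $\bu^\varepsilon$. The coefficients of $\cQ_\bu$ are affine in $\bu$, so passing to the limit in distributions gives $\cQ_\bu f=0$. By Proposition~\ref{prop:equi}, $f=\rho\bM_\bu$. Since $f$ is nonnegative and not zero, $\rho>0$, and since $c_1>0$, $\bu=\bu_f$. Thus the cluster point is unique, and $\rho=\int f\,d\alpha$ and $\bu=\bu_f$ are $C^1$. Lemma~\ref{lem:energy}(iii) with $\psi=1$ gives $\int T^\varepsilon d\alpha=0$. Hence $\int T\,d\alpha=0$, which is \eqref{eq:rho}.
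\end{proof}

\section{Generalized collision invariants (GCI)}\label{sec:gci}

The vector GCI is a solution of $L\vec\zeta=P_{\bu^\bot}v$. We obtain it from a lower bound on $L^*$, which needs to be proved only for test functions.

\subsection{An inequality for test functions}

\begin{lemma}[Lower bound on $L^*$]\label{lem:key}
There is $C=C(n,\nu,D)$ such that, with $\bar\varphi=\langle\varphi,1\rangle$,
$$\|\varphi-\bar\varphi\|\le C\,\|L^*\varphi\|\qquad\text{for all }\varphi\in C_c^\infty(M).$$
\end{lemma}

\begin{proof}
The Gaussian average $\Pi\varphi=\int_{v^\bot}\varphi\,\gamma\,d\kappa$ is the orthogonal projection of $L^2$ onto the functions of $v$. Write $\varphi-\bar\varphi=\varphi_0+\varphi_1$, with $\varphi_0=\Pi\varphi-\bar\varphi$ and $\varphi_1=\varphi-\Pi\varphi$. By (F2), \eqref{eq:green} and $\langle L^*\varphi,1\rangle=0$,
\begin{equation}\label{eq:micro}
\nu\|\varphi_1\|^2\le D\|\nk\varphi\|^2=-\langle L^*\varphi,\varphi-\bar\varphi\rangle\le\|L^*\varphi\|\,\|\varphi-\bar\varphi\| .
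\end{equation}

To bound $\varphi_0$, we construct $\psi$ such that $\Pi L\psi=\varphi_0$. Since $\int_Bm\varphi_0\,dv=0$, (F3) provides a smooth $h$ with $\Delta h=m\varphi_0$. Set
$$W=\frac{\nu}{D}\,\frac{\nabla h}{m},\qquad\psi=\kappa\cdot W(v).$$
By \eqref{eq:flow}, $L\psi=\kappa\cdot(\nabla W)\kappa+\nu\,\bu\cdot W-\nu\,\kappa\cdot W$, where $\nabla W$ is the covariant derivative on $B$. As $\nabla m=\beta mP_{v^\bot}\bu$, this gives
$$\Pi L\psi=\frac D\nu\operatorname{div}W+\nu\,\bu\cdot W=\frac{D}{\nu m}\operatorname{div}(mW)=\varphi_0 .$$
The function $m$ is smooth and positive on $B$, and $\gamma$ has finite moments. Bochner's identity, in which $n-2\ge1$, therefore yields $\|\psi\|+\|L\psi\|\le C\|\varphi_0\|$. Now
$$\langle L^*\varphi,\psi\rangle=\langle\varphi,L\psi\rangle=\|\varphi_0\|^2+\langle\varphi_1,L\psi\rangle,$$
so that $\|\varphi_0\|\le C(\|L^*\varphi\|+\|\varphi_1\|)$. With \eqref{eq:micro}, we obtain
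$$\|\varphi-\bar\varphi\|^2=\|\varphi_0\|^2+\|\varphi_1\|^2\le C\|L^*\varphi\|^2+C\|L^*\varphi\|\,\|\varphi-\bar\varphi\|,$$
and Young's inequality concludes.
\end{proof}

\subsection{Existence, uniqueness and equivariance of the vector GCI}

The orthogonal group $\mathrm O_n$ acts on $M$ by $R\alpha=(Rv,R\kappa)$.

\begin{proposition}[The vector GCI]\label{prop:gci}
For each $\bu\in B$, there is a unique $\vec\zeta_\bu:M\to\bu^\bot$ with components in $L^2$ such that
\begin{equation}\label{eq:gci}
L\vec\zeta_\bu=P_{\bu^\bot}v,\qquad\int_M\vec\zeta_\bu\,\bM_\bu\,d\alpha=0 .
\end{equation}
It is smooth, depends continuously on $\bu$ in $L^2(\gamma\,d\alpha)$, and satisfies
\begin{gather}
\langle\vec\zeta_\bu,P_{\bu^\bot}v\rangle=-D\|\nk\vec\zeta_\bu\|^2<0,\label{eq:neg}\\
\vec\zeta_{R\bu}(R\alpha)=R\,\vec\zeta_\bu(\alpha)\qquad\text{for all }R\in\mathrm O_n .\label{eq:equiv}
\end{gather}
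\end{proposition}

\begin{proof}
Let $g=e\cdot v$ with $e\in\bu^\bot$. By symmetry, $\langle g,1\rangle=0$, so Lemma~\ref{lem:key} gives $|\langle g,\varphi\rangle|\le C\|g\|\,\|L^*\varphi\|$ for $\varphi\in C_c^\infty(M)$. Hence $L^*\varphi\mapsto\langle g,\varphi\rangle$ is a well-defined bounded linear form on a subspace of $L^2$. By the Hahn--Banach and Riesz theorems, there is $\zeta\in L^2$ with $\langle\zeta,L^*\varphi\rangle=\langle g,\varphi\rangle$ for all $\varphi$, that is, $L\zeta=g$. We subtract its mean and let $e$ run over an orthonormal basis of $\bu^\bot$ to obtain $\vec\zeta_\bu$.

Uniqueness, smoothness and the equality in \eqref{eq:neg} follow from Lemma~\ref{lem:energy}. If $\nk\vec\zeta_\bu$ were zero, then $L\vec\zeta_\bu=(\kappa\cdot\nabla)\vec\zeta_\bu$ would vanish at $\kappa=0$, contrary to \eqref{eq:gci}. So the inequality is strict.

Each $R\in\mathrm O_n$ preserves $d\alpha$ and $S$, and carries the flow and the Gibbs density of $\bu$ to those of $R\bu$. Thus $\alpha\mapsto R^{-1}\vec\zeta_{R\bu}(R\alpha)$ solves \eqref{eq:gci}, and uniqueness gives \eqref{eq:equiv}. Finally, if $\bu_k\to\bu$, choose rotations $R_k\to\mathrm{Id}$ with $R_k\bu=\bu_k$. Then $\vec\zeta_{\bu_k}=R_k\,\vec\zeta_\bu\circ R_k^{-1}\to\vec\zeta_\bu$ in $L^2(\gamma\,d\alpha)$, because $\mathrm O_n$ acts on this space by isometries, and acts continuously on the dense subspace $C_c(M)$.
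\end{proof}

\section{Reduced GCI pair}\label{sec:red}

Here $\bu$ is fixed. We show that \eqref{eq:sys} is the equation $L\vec\zeta=P_{\bu^\bot}v$ written in a moving frame, and deduce that it is uniquely solvable.

\subsection{A change of variables in $M$}

For $n\ge4$, a \emph{frame} is any orthonormal pair $(w,r)$ in $\bu^\bot$, and $M'$ is the set of $\alpha\in M$ such that $\bu$, $v$, $\kappa$ are linearly independent. For $n=3$, we also require $r=\bu\times w$, and we let $M'=\{v\ne\pm\bu\}$. In both cases $M'$ is open and has full measure, and
\begin{equation}\label{eq:coord}
v=\cos\theta\,\bu+\sin\theta\,w,\qquad\kappa=\kp\,e_\theta+\sin\theta\,\kb\,r,\qquad e_\theta=-\sin\theta\,\bu+\cos\theta\,w,
\end{equation}
defines a diffeomorphism from $\cN\times\{\text{frames}\}$ onto $M'$.

On a fiber, $\theta$ and $w$ are constant, while $\kp$ and $y=\sin\theta\,\kb\,r\in\{\bu,w\}^\bot\simeq\R^{n-2}$ are Euclidean coordinates. Since $dv=\sin^{n-2}\theta\,d\theta\,dw$, polar coordinates for $y$ give
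\begin{equation}\label{eq:meas}
d\alpha=\sin^{2n-4}\theta\,\kb^{n-3}\,d\theta\,d\kp\,d\kb\,dr\,dw .
\end{equation}
Here $dw$ and $dr$ are the surface measures on the unit spheres of $\bu^\bot$ and $\{\bu,w\}^\bot$, and $dr$ is omitted if $n=3$.

\begin{lemma}[The operator $L$ in the moving frame]\label{lem:frame}
Let $\vec\psi=\psi_ww+\psi_rr$, where $\psi_w$ and $\psi_r$ are locally integrable on $\cN$. Then, in distributions on $M'$,
\begin{equation}\label{eq:Lframe}
L\vec\psi=\big(\cU\psi_w-\kb\psi_r\big)\,w+\Big(\cU\psi_r-\frac{(n-3)D}{\sin^2\theta\,\kb^2}\psi_r+\kb\psi_w\Big)\,r .
\end{equation}
The pair has finite energy if and only if $\vec\psi$ and $\nk\vec\psi$, computed on $M'$, belong to $L^2$.
\end{lemma}

\begin{proof}
We write the flow \eqref{eq:flow} in the variables \eqref{eq:coord}. The equation $\dot v=\kappa$ means
$$\dot\theta=\kp,\qquad\dot w=\kb r .$$
The vector $z=P_{\bu^\bot}v=\sin\theta\,w$ satisfies $\ddot z=-(\nu\,\bu\cdot v+|\kappa|^2)z$. This force is central, so the angular momentum
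$$z\wedge\dot z=\ell\;w\wedge r,\qquad\ell=\sin^2\theta\,\kb,$$
is conserved. Hence $\ell$ and $w\wedge r$ are conserved separately: for $n\ge4$, $\ell$ is the norm of the angular momentum, and for $n=3$, $w\wedge r$ is fixed. It follows that $\dot\kappa_\bot=-2\cot\theta\,\kp\kb$ and $w\wedge\dot r=0$. As $r\cdot w=0$, the latter gives $\dot r=-\kb w$. Lastly, $\kp=\kappa\cdot e_\theta$ and $\dot e_\theta=-\kp v+\cos\theta\,\kb r$ give $\dot\kappa_\parallel=-\nu\sin\theta+\cos\theta\sin\theta\,\kb^2$. Thus $X$ acts as $\cU_1$ on functions of $(\theta,\kp,\kb)$, while $Xw=\kb r$ and $Xr=-\kb w$.

For $n\ge4$, polar coordinates for $y$ give $S=\cU_2+D|y|^{-2}\Delta_r$, where $\Delta_r$ is the Laplacian of the sphere $\mathbb S^{n-3}$ to which $r$ belongs. We have $\Delta_rw=0$ and $\Delta_rr=-(n-3)r$. For $n=3$, both $w$ and $r$ are constant on fibers and $S=\cU_2$. These are expressions of differential operators in smooth coordinates, so they apply to distributions, and \eqref{eq:Lframe} follows.

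In the same polar coordinates, $|\nk\vec\psi|^2$ equals \eqref{eq:dens}, because the identity map of $\mathbb S^{n-3}$ has squared gradient $n-3$. With \eqref{eq:meas}, this proves the last assertion.
\end{proof}

\subsection{From vector GCI to reduced GCI pair}

\begin{proposition}[Existence of the reduced pair]\label{prop:red}
We have $\vec\zeta_\bu=\zeta_ww+\zeta_rr$ on $M'$, where $(\zeta_w,\zeta_r)$ is smooth on $\overline\cN$, has finite energy and solves \eqref{eq:sys}. If $n=3$, then $\zeta_w$ is even and $\zeta_r$ is odd in $\kb$.
\end{proposition}

\begin{proof}
Fix $\alpha\in M'$. The reflection across $\operatorname{Span}(\bu,w,r)$ fixes $\bu$ and $\alpha$. By \eqref{eq:equiv}, it fixes $\vec\zeta_\bu(\alpha)$, which therefore lies in $\operatorname{Span}(w,r)$. Any frame is carried to any other by an orthogonal map fixing $\bu$. By \eqref{eq:equiv} again, $\zeta_w=\vec\zeta_\bu\cdot w$ and $\zeta_r=\vec\zeta_\bu\cdot r$ depend only on $(\theta,\kp,\kb)$. They are smooth on $\overline\cN$, because the map \eqref{eq:coord} is smooth there for a fixed frame. Lemma~\ref{lem:frame} and Proposition~\ref{prop:gci} show that the energy is finite and, since $P_{\bu^\bot}v=\sin\theta\,w$, that \eqref{eq:sys} holds. The parities for $n=3$ follow from \eqref{eq:equiv} with $R=\mathrm{Id}-2\,r\otimes r$.
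\end{proof}

\subsection{Uniqueness of the reduced GCI pair}

\begin{proposition}[Uniqueness of the reduced pair]\label{prop:uniq}
System \eqref{eq:sys} has at most one distributional solution of finite energy.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:frame}, the difference of two solutions defines $\vec\psi=\psi_ww+\psi_rr$ with $\vec\psi,\nk\vec\psi\in L^2$ and $L\vec\psi=0$ on $M'$. We extend this equation to $M$ by the usual cutoff argument for removable sets.

Let $s=\ell=|P_{\bu^\bot}v\wedge P_{\bu^\bot}\kappa|$ if $n\ge4$, and $s=\sin\theta=|P_{\bu^\bot}v|$ if $n=3$. Then $M'=\{s>0\}$, and $\eta_\delta=1-\chi(s/\delta)$ is smooth on $M$ with support in $M'$. Both $X\eta_\delta$ and $\nk\eta_\delta$ remain bounded in $L^2$ as $\delta\to0$:
\begin{itemize}
\item[-] If $n\ge4$, then $X\eta_\delta=0$ because $\ell$ is conserved. Since $\ell=\sin\theta\,|y|$, we have $|\nk\eta_\delta|\le C\sin\theta/\delta$, and $\nk\eta_\delta$ is supported in $\{|y|\le2\delta/\sin\theta\}$. As $y$ has at least two components, this set has Gaussian measure at most $C(\delta/\sin\theta)^2$ in each fiber.
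\item[-] If $n=3$, then $\nk\eta_\delta=0$ and $|X\eta_\delta|\le C|\kappa|/\delta$. Moreover, $X\eta_\delta$ is supported over two polar caps of area $O(\delta^2)$.
\end{itemize}
Let $\psi$ be a Cartesian component of $\vec\psi$, and let $\varphi\in C_c^\infty(M)$. Testing $L\psi=0$ with $\eta_\delta\varphi$ and integrating by parts in $\kappa$ gives
$$\langle\eta_\delta\psi,L^*\varphi\rangle=\langle\psi\varphi,X\eta_\delta\rangle+D\,\langle\varphi\nk\psi-\psi\nk\varphi,\nk\eta_\delta\rangle .$$
The integrals on the right are over $\{s\le2\delta\}$, whose measure tends to $0$, so they tend to $0$ by the Cauchy--Schwarz inequality. Hence $L\vec\psi=0$ on $M$, and $\vec\psi$ is constant by Lemma~\ref{lem:energy}(ii). Since it changes sign under $(w,r)\mapsto(-w,-r)$, it is zero.
\end{proof}

\section{Evolution equation for $\bu$}\label{sec:u}

It remains to test the kinetic equation against the GCI and to compute the resulting coefficient. Write $v=\cos\theta\,\bu+z$, with $z=P_{\bu^\bot}v$, and set
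$$b_j=\int_M\cos^j\theta\;(\vec\zeta_\bu\cdot z)\,\bM_\bu\,d\alpha,\qquad j=0,1 .$$
These integrals converge absolutely because $\vec\zeta_\bu\in L^2$. They are independent of $\bu$ by \eqref{eq:equiv}, and $b_0<0$ by \eqref{eq:neg}.

\begin{lemma}[Evolution equation for $\bu$]\label{lem:u}
Under the hypotheses of Theorem~\ref{thm:main}(ii), Equation \eqref{eq:u} holds with $c_2=b_1/b_0$ and $c_3=D/\nu^2$.
\end{lemma}

\begin{proof}
Fix $(x,t)$. By Lemma~\ref{lem:energy}(iii), \eqref{eq:gci} and the definition of $\bu^\varepsilon$,
$$\varepsilon\int_MT^\varepsilon\,\vec\zeta_{\bu^\varepsilon}\,d\alpha=P_{(\bu^\varepsilon)^\bot}\int_Mvf^\varepsilon\,d\alpha=0 .$$
We have $T^\varepsilon\to T$ in $E$, and $\vec\zeta_{\bu^\varepsilon}\to\vec\zeta_\bu$ in $L^2$ by Propositions~\ref{prop:cont} and~\ref{prop:gci}. So $\int T\,\vec\zeta_\bu\,d\alpha=0$. Since $f=\rho\bM_\bu$ and the derivatives of $\bu$ are orthogonal to $\bu$,
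\begin{align*}
T/\bM_\bu&=(\partial_t+v\cdot\nabla_x)\rho+\beta\rho\,z\cdot(\partial_t+v\cdot\nabla_x)\bu\\
&=z\cdot\big(\nabla_x\rho+\beta\rho\,\partial_t\bu+\beta\rho\cos\theta\,(\bu\cdot\nabla_x)\bu\big)+\text{terms even in }z .
\end{align*}
The map $R=2\,\bu\otimes\bu-\mathrm{Id}$ fixes $\bu$ and changes the signs of $z$ and $\vec\zeta_\bu$, so the even terms do not contribute. By \eqref{eq:equiv}, the endomorphism $\int\cos^j\theta\,(\vec\zeta_\bu\otimes z)\,\bM_\bu\,d\alpha$ of $\bu^\bot$ commutes with all orthogonal maps of $\bu^\bot$. It is therefore scalar, and its trace is $b_j$. We obtain
$$b_0\big(P_{\bu^\bot}\nabla_x\rho+\beta\rho\,\partial_t\bu\big)+b_1\,\beta\rho\,(\bu\cdot\nabla_x)\bu=0,$$
and we divide by $\beta b_0$.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{thm:main}]
Propositions~\ref{prop:red} and~\ref{prop:uniq} give the existence, smoothness and uniqueness of $(\zeta_w,\zeta_r)$, as well as $\vec\zeta_\bu\cdot z=\sin\theta\,\zeta_w$. By \eqref{eq:meas}, and the evenness of $\zeta_w$ if $n=3$, the numbers $b_1$ and $b_0$ are $|\mathbb S^{n-2}|\,|\mathbb S^{n-3}|$ times the numerator and the denominator of \eqref{eq:c2}, with $|\mathbb S^0|=2$. This completes (i) and shows that $c_2=b_1/b_0$. Part (ii) now follows from Proposition~\ref{prop:cont} and Lemma~\ref{lem:u}.
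\end{proof}

\section{Conclusion and perspectives}\label{sec:conc}

The SOH system follows from Lemmas~\ref{lem:energy} and~\ref{lem:key} and from orthogonal symmetry. Coordinates are needed only to express $c_2$ through the reduced system. Neither lemma uses the normalization $|\bu|=1$, so both apply to alignment fields of any fixed strength, such as those of the non-normalized model of \cite{DDF}. Deriving the convergence \eqref{eq:conv} from assumptions on the initial data is a separate problem, which is treated neither here nor in \cite{DDF}.

\end{document}
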